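\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of Jiang's boundedness theorem]
{A short proof of Jiang's boundedness theorem for $\bQ$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that, in each dimension, positive lower bounds for the anti-canonical degree and the alpha-invariant confine $\bQ$-Fano varieties to a bounded family. The proof rests on Kawamata--Viehweg vanishing and its classical consequences, and uses neither the minimal model program nor normalized volumes.
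\end{abstract}
\maketitle

\section{Introduction}
The ground field is algebraically closed of characteristic zero. We call a normal projective variety $X$ of positive dimension {\it $\bQ$-Fano} if it is klt and $-K_X$ is ample.

The construction of moduli spaces of K-semistable $\bQ$-Fano varieties starts from the following theorem of Jiang. The purpose of this paper is to prove it by classical methods.

\begin{thm}[{\cite[Theorem 1.1]{Jia20}}]\label{kss}
For every integer $d\geq 1$ and every real $\delta>0$, the K-semistable $\bQ$-Fano varieties of dimension $d$ whose degree $(-K_X)^d$ exceeds $\delta$ are bounded.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Jia20}}]\label{finite}
For given $d$ and $\delta$, the degrees of these varieties take finitely many values.
\end{cor}

K-semistability enters only through the inequality $\alpha(X)\geq 1/(d+1)$ for Tian's alpha-invariant, due to Fujita and Odaka \cite[Theorem 3.5]{FO18}. The main statement is therefore the following one.

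\begin{thm}[{\cite[Theorem 1.3]{Jia20}}]\label{main}
For every integer $d\geq 1$ and every real $\delta>0$, the $\bQ$-Fano varieties $X$ of dimension $d$ satisfying $(-K_X)^d>\delta$ and $\alpha(X)>\delta$ are bounded. Moreover, for some positive integer $m=m(d,\delta)$, the divisor $-mK_X$ is Cartier and very ample on all of them.
\end{thm}

We know of three earlier proofs. Jiang proves effective birationality of $-K_X$, and then applies Birkar's boundedness of complements and a boundedness criterion from \cite{Bir19}. Li, Liu, and Xu \cite[Corollary 6.14]{LLX20} bound minimal log discrepancies by means of normalized volumes, and then apply the Borisov--Alexeev--Borisov conjecture, proved in \cite{Bir21}. The proof closest to ours is that of Xu and Zhuang \cite[Theorem 1.5, Remark 1.6]{XZ21}, who bound the Cartier index of $K_X$ and conclude by \cite[Corollary 1.8]{HMX14}. Their bound comes from the existence \cite{Blu18} and the uniqueness \cite{XZ21} of the minimizer of the normalized volume, together with the comparison of local and global volumes \cite{Liu18, BJ20}. In positive characteristic, the $F$-signature bounds local indices \cite{Car22}, and Luo \cite{Luo26} has recently used the $F$-signature to prove an analogue of Theorem \ref{main} for the Frobenius alpha-invariant.

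We take from Xu and Zhuang the plan of bounding the index, but we obtain the bound by counting sections.

\begin{thm}\label{index}
Let $X$ be a $\bQ$-Fano variety of dimension $d$, and let $r$ be the Cartier index of $K_X$ at a closed point $x\in X$. Then
$$r\cdot\alpha(X)^d\cdot(-K_X)^d\leq d^{2d}.$$
\end{thm}

In the situation of Theorem \ref{main}, this bounds both the index and the degree from above, and Koll\'ar's effective base point freeness finishes the proof. What is new in Theorem \ref{index} is the proof: the inequality itself, with the better constant $d^d$, follows from \cite[Theorem 1.5]{XZ21} and \cite[Theorem A]{BJ20}. We replace the theory of minimizing valuations by Lemma \ref{sum}, which says that a sum of very singular functions is very singular, with a loss independent of the number of summands. Apart from resolution of singularities and standard projective geometry, the proof of Theorem \ref{main} needs only Kawamata--Viehweg vanishing and two of its classical consequences, stated in Section \ref{classical}.

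Jiang also shows that a lower bound for the single number $\alpha(X)^d\cdot(-K_X)^d$ suffices \cite[Theorem 1.6]{Jia20}, and leaves open whether the exponent of $\alpha(X)$ can be lowered \cite[Remark 1.7]{Jia20}. Adding the Miyaoka--Mori theorem to our tools, we recover this result and answer the question.

\begin{thm}\label{exponent}
Let $d\geq 1$ be an integer, and let $\theta>0$ and $d-1<t\leq d$ be real numbers. The $\bQ$-Fano varieties $X$ of dimension $d$ satisfying $\alpha(X)^t\cdot(-K_X)^d>\theta$ are bounded.
\end{thm}

\begin{remark}
For $d\geq 2$ the condition $t>d-1$ cannot be weakened, as Jiang's example $\bP(1^d,n)$ shows: its degree is $(n+d)^d/n$ and its alpha-invariant is $1/(n+d)$. We do not discuss the variant for weak $\bQ$-Fano varieties mentioned in \cite[Remark 1.8]{Jia20}.
\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}
Our terminology for singularities of pairs is that of \cite{KM98}. Points are closed points, and $Y_{\sm}$ is the smooth locus of $Y$.

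Let $Y$ be a klt variety. We write $A_Y(E)$ for the log discrepancy of a prime divisor $E$ over $Y$. The {\it log canonical threshold} of a nonzero regular function $f$ at $y\in Y$ is
$$\lct_y(f)=\min_E\frac{A_Y(E)}{\ord_E(f)}\in(0,\infty],$$
where $E$ runs over the prime divisors over $Y$ whose center contains $y$. The minimum is attained on a log resolution. For $c\geq 0$, the pair $(Y,c\dv f)$ is klt near $y$ if and only if $c<\lct_y(f)$. We will use the following consequence of blowing up: if an effective $\bQ$-Cartier $\bQ$-divisor $B$ has multiplicity at least $n$ along a subvariety $\Gamma$ of codimension $n\geq1$ meeting $Y_{\sm}$, then $(Y,B)$ is not klt at any point of $\Gamma$.

The {\it alpha-invariant} $\alpha(X)$ of a $\bQ$-Fano variety is the supremum of the numbers $c\geq 0$ such that $(X,cD)$ is lc for every effective $D\sim_\bQ-K_X$. A set of varieties is {\it bounded} if all its members occur, up to isomorphism, as fibers of one projective morphism of schemes of finite type.

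\subsection{Volumes}
Let $X$ be a $\bQ$-Fano variety of dimension $d$ and let $i$ be a fixed integer. Asymptotic Riemann--Roch and Serre vanishing for the rank one sheaf $\OO_X(-iK_X)$ give
\begin{equation}\label{RR}
h^0(X,-(m+i)K_X)=(-K_X)^d\,\frac{m^d}{d!}+O(m^{d-1})
\end{equation}
as $m\to\infty$ through integers such that $mK_X$ is Cartier.

\subsection{Finite covers}\label{covers}
Let $Y$ be a klt variety of dimension $d$ such that $\OO_Y(K_Y)$ is generated by a $d$-form $\sigma$. Then $A_Y(E)=1+\ord_E(\sigma)$. Let $W\to Y$ be a proper, surjective, generically finite morphism from a normal variety. For each prime divisor $E'$ over $W$, the restriction of $\ord_{E'}$ to $K(Y)$ is $e\cdot\ord_E$ for a prime divisor $E$ over $Y$ and an integer $e\geq 1$. Conversely, for each $E$, every extension of $\ord_E$ to $K(W)$ is of the form $\frac1e\ord_{E'}$. Regarding $\sigma$ as a rational form on $W$, we have the Hurwitz formula
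\begin{equation}\label{hurwitz}
1+\ord_{E'}(\sigma)=e\cdot A_Y(E);
\end{equation}
see the proof of \cite[Proposition 5.20]{KM98}.

Now let $X$ be klt, let $r$ be the Cartier index of $K_X$ at $x$, and let $U$ be an affine neighborhood of $x$ with $rK_U\sim 0$. The {\it index one cover}
$$\pi\colon Y=\Spec\bigoplus_{i=0}^{r-1}H^0(U,-iK_U)\longrightarrow U$$
has the following properties \cite[Definition 5.19, Proposition 5.20]{KM98}.
\begin{itemize}
\item It is \'etale over $U_{\sm}$, and Galois with cyclic group $G$ of order $r$.
\item The sheaf $\OO_Y(K_Y)$ has a generator $\sigma$ on which $G$ acts by a faithful character $\chi$.
\item The variety $Y$ is klt. If $B\geq 0$ is $\bQ$-Cartier and $(U,B)$ is lc, then $(Y,\pi^*B)$ is lc.
\item There is exactly one point $y$ over $x$. In particular, $G$ fixes $y$.
\end{itemize}
The last property holds because, for $0<i<r$, the divisor $iK_X$ is not Cartier at $x$, so the $r$-th power of any element of the $i$-th summand vanishes at $x$.

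\subsection{Classical results}\label{classical}
We use the following four theorems. The last is needed only for Theorem \ref{exponent}.

\begin{thm}[{Vanishing, \cite[Theorems 1-2-3, 1-2-5]{KMM87}}]\label{KV}\leavevmode
\begin{enumerate}
\item Let $W$ be a smooth variety which is projective and birational over an affine variety, and let $M$ be a base point free divisor on $W$. Then $H^i(W,K_W+M)=0$ for $i>0$.
\item Let $M$ be a nef Cartier divisor on a $\bQ$-Fano variety $X$. Then $H^i(X,M)=0$ for $i>0$.
\end{enumerate}
\end{thm}

\begin{thm}[{Inversion of adjunction, \cite[Theorem 5.50]{KM98}}]\label{IA}
Let $S$ be a normal Cartier divisor on a klt variety $Z$, and let $B\geq 0$ be a $\bQ$-Cartier $\bQ$-divisor having no component in common with $S$. If $(S,B|_S)$ is klt near $z\in S$, then $(Z,S+B)$ is plt near $z$, and hence $(Z,B)$ is klt near $z$.
\end{thm}

\begin{thm}[{Effective base point freeness, \cite[Theorem 1.1]{Kol93}}]\label{bpf}
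There is a positive integer $b=b(d)$ with the following property. If $M$ is a nef Cartier divisor on a projective klt variety $X$ of dimension $d$, and $M-K_X$ is nef and big, then $|bM|$ is base point free.
\end{thm}

\begin{thm}[{\cite{MM86}, \cite[Theorem II.5.8]{Kol96}}]\label{MM}
Let $X$ be a normal projective variety of dimension $d$, let $M$ be a nef $\bQ$-Cartier divisor, and let $\Gamma\subset X_{\sm}$ be a complete irreducible curve with $K_X\cdot\Gamma<0$. Then every point of $\Gamma$ lies on a rational curve $C\subset X$ with $M\cdot C\leq 2d\,(M\cdot\Gamma)/(-K_X\cdot\Gamma)$.
\end{thm}

Theorem \ref{bpf} has the following well-known consequence.

\begin{prop}\label{criterion}
For given $d$, $N$, and $v$, the $\bQ$-Fano varieties $X$ of dimension $d$ with $NK_X$ Cartier and $(-K_X)^d\leq v$ are bounded. Moreover, $-mK_X$ is Cartier and very ample for $m=(d+1)b(d)N$.
\end{prop}

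\begin{proof}
The ample divisor $B=-b(d)NK_X$ is base point free. By Theorem \ref{KV}(2), $\OO_X(dB)$ is $0$-regular with respect to $B$, so $H=(d+1)B$ is very ample \cite[Example 1.8.22]{Laz04}. The degree of a nondegenerate projective variety exceeds its codimension. Hence, by vanishing again,
$$0\leq\chi(X,jH)=h^0(X,jH)\leq (jm)^dv+d\qquad(1\leq j\leq d+1).$$
This leaves finitely many Hilbert polynomials for $(X,H)$, so $X$ is parametrized by one of finitely many Hilbert schemes.
\end{proof}

\subsection{Non-klt centers}
The next proposition is the specialization argument of Angehrn and Siu \cite{AS95} (cf.\ \cite[Theorem 6.7.1]{Kol97}), stated for an arbitrary space of functions.

\begin{prop}\label{singular}
Let $Y$ be an affine klt variety of dimension $d$, let $y\in Y$, and let $k\geq 1$ be an integer. Every finite-dimensional subspace $V\subset\OO(Y)$ with $\dim V>\binom{k+d-1}{d}$ contains a function $f\neq 0$ with $\lct_y(f)\leq d/k$.
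\end{prop}

\begin{proof}
Let $\bP(V)$ be the space of lines in $V$. By counting conditions, the closed subset
$$I=\{(p,[f])\mid\mult_pf\geq k\}\subset Y_{\sm}\times\bP(V)$$
maps onto $Y_{\sm}$. As $\bP(V)$ is proper, the closure of $I$ in $Y\times\bP(V)$ contains a point of the form $(y,[f])$. Choose a smooth pointed curve $(T,0)$ and a morphism $\tau\mapsto(p(\tau),[f_\tau])$ from $T$ to this closure which sends $0$ to $(y,[f])$ and $T\setminus\{0\}$ into $I$. After shrinking $T$, we may assume that the $f_\tau$ are the restrictions of a function $\Phi\in V\otimes\OO(T)$ on $Y\times T$, with $f_0=f$.

The graph of $p$ has codimension $d$ in $Y\times T$, meets the smooth locus, and contains $(y,0)$. For all $\tau\neq 0$, the Taylor coefficients of $f_\tau$ at $p(\tau)$ of order less than $k$ vanish, so $\Phi$ has multiplicity at least $k$ along the graph. Thus $(Y\times T,\frac dk\dv\Phi)$ is not klt at $(y,0)$. By Theorem \ref{IA}, $(Y,\frac dk\dv f)$ is not klt at $y$.
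\end{proof}

\section{Proof of the theorems}
On the index one cover, $r$ consecutive anti-pluricanonical systems become linearly independent spaces of functions, because they belong to different characters. Their sum is about $r$ times as large as each of them, so it contains a correspondingly more singular function. To compare with $\alpha(X)$, we must pass from this function to one of its eigencomponents, which is a linear combination of its $r$ translates. The following lemma shows that this costs a factor $d$, whatever the value of $r$.

\begin{lem}\label{sum}
Let $Y$ be an affine klt variety of dimension $d$ with $K_Y\sim 0$, let $y\in Y$, and let $c>0$ be rational. Suppose that $f_1,\dots,f_n\in\OO(Y)$ are nonzero and that $\lct_y(f_i)\leq c$ for all $i$. Then $\lct_y(g)\leq dc$ for every nonzero $g$ in the ideal $(f_1,\dots,f_n)$.
\end{lem}

We prove this by applying Skoda's division theorem \cite{Sko72} to the fractional powers $f_i^c$ and taking a trace. Step 2 below is the usual Koszul complex proof of that theorem; see \cite{LT81} and \cite[Section 9.6]{Laz04}. With some dimensional constant in place of $d$, the lemma can also be deduced from Zhuang's Izumi-type inequality for normalized volumes \cite{Zhu24}, which we do not use.

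\begin{proof}
Let $\sigma$ generate $\OO_Y(K_Y)$. Write $c=p/q$ with positive integers $p,q$, and take a finite Galois extension $L$ of $K=K(Y)$ containing elements $h_i$ with $h_i^q=f_i^p$. These are regular functions on the normalization of $Y$ in $L$, which is affine. Let $W$ be a projective resolution of this normalization such that
$$(h_1,\dots,h_n)\cdot\OO_W=\OO_W(-F)$$
for an effective divisor $F$, and let $\mu\colon W\to Y$ be the induced morphism.

Suppose that $\lct_y(g)>dc$. We may replace $Y$ by any affine neighborhood of $y$ and $W$ by its preimage, so we may assume that $(Y,dc\dv g)$ is klt.

\medskip
{\it Step 1. We have $\sigma\in H^0(W,K_W-dF)$.}

Let $E'$ be a prime divisor on $W$, with $\ord_{E'}|_K=e\cdot\ord_E$. By \eqref{hurwitz} and the klt assumption,
$$1+\ord_{E'}(\sigma)=eA_Y(E)>dc\ord_{E'}(g)\geq dc\min_i\ord_{E'}(f_i)=d\mult_{E'}F.$$
Both ends are integers, so $\ord_{E'}(\sigma)\geq d\mult_{E'}F$.

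\medskip
{\it Step 2. After shrinking $Y$, we can write $\sigma=\sum_ih_i\eta_i$ with $\eta_i\in H^0(W,K_W)$.}

The $h_i$ generate the line bundle $\OO_W(-F)$, and $\dim\mu^{-1}(y)\leq d-1$. Hence $d$ general linear combinations $h'_1,\dots,h'_d$ of the $h_i$ generate it along $\mu^{-1}(y)$. As $\mu$ is proper, they generate it everywhere after we shrink $Y$. Their Koszul complex gives an exact sequence
$$0\to\mathcal C_d\to\dots\to\mathcal C_1\to\mathcal C_0\to 0,\qquad
\mathcal C_j=\OO_W(K_W-(d-j)F)^{\oplus\binom dj}.$$
By Theorem \ref{KV}(1), no $\mathcal C_j$ has higher cohomology. Therefore
$$(h'_1,\dots,h'_d)\colon H^0(W,K_W-(d-1)F)^{\oplus d}\longrightarrow H^0(W,K_W-dF)$$
is surjective. Since $F\geq 0$, the claim follows from Step 1.

\medskip
{\it Step 3. We take traces.}

Put $u_i=\eta_i/\sigma\in L$ and $b_i=\Tr_{L/K}(h_iu_i)\in K$. From $\sum_ih_iu_i=1$ we get
\begin{equation}\label{trace}
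b_1+\dots+b_n=[L:K].
\end{equation}
Let $E$ be a prime divisor over $Y$, and let $w=\frac1e\ord_{E'}$ be any extension of $\ord_E$ to $L$. As $\eta_i$ is a regular form on the smooth variety $W$, we have $\ord_{E'}(\eta_i)\geq 0$, so \eqref{hurwitz} gives $w(u_i)\geq\frac1e-A_Y(E)$. Thus
$$w(h_iu_i)>c\ord_E(f_i)-A_Y(E).$$
This applies to $w\circ\gamma$ for every $\gamma\in\Gal(L/K)$, and $b_i=\sum_\gamma\gamma(h_iu_i)$. Hence
\begin{equation}\label{order}
\ord_E(b_i)>c\ord_E(f_i)-A_Y(E).
\end{equation}

If $E$ is a divisor on $Y$, the right side of \eqref{order} is at least $-1$. So $b_i$ has no poles, and it is regular because $Y$ is normal. If $E$ computes $\lct_y(f_i)\leq c$, the right side is at least $0$. So $b_i$ vanishes on the center of this $E$, which contains $y$. Thus $b_i(y)=0$ for all $i$, contradicting \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
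Let $\pi\colon Y\to U$ be the index one cover at $x$, with $G$, $\sigma$, $\chi$, and $y$ as in Section \ref{covers}. For $j\geq 1$ put
$$V_j=\{\pi^*s\cdot\sigma^j\mid s\in H^0(X,-jK_X)\}\subset\OO(Y).$$
This space has dimension $h^0(X,-jK_X)$, and $G$ acts on it by $\chi^j$. For $s\neq 0$, the divisor of the function $\pi^*s\cdot\sigma^j$ is $\pi^*\dv s$, and $\frac1j\dv s\sim_\bQ-K_X$. Hence
\begin{equation}\label{lower}
\lct_y(g)\geq\frac{\alpha(X)}{j}\qquad\text{for all }0\neq g\in V_j.
\end{equation}

Fix a rational number $\lambda>0$ with $\lambda^d<r(-K_X)^d$. Let $m$ be sufficiently large and divisible, and put $k=\lambda m$. The characters $\chi^m,\dots,\chi^{m+r-1}$ are distinct, so the sum $V=V_m+\dots+V_{m+r-1}$ is direct. By \eqref{RR},
$$\dim V=r(-K_X)^d\,\frac{m^d}{d!}+O(m^{d-1})>\binom{k+d-1}{d}.$$
Proposition \ref{singular} gives $0\neq f\in V$ with $\lct_y(f)\leq d/k$. Since $G$ fixes $y$, we have $\lct_y(\gamma^*f)\leq d/k$ for all $\gamma\in G$. For some $j$ with $m\leq j<m+r$, the component
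$$g=\frac1r\sum_{\gamma\in G}\chi(\gamma)^{-j}\gamma^*f\in V_j$$
of $f$ is nonzero. By \eqref{lower} and Lemma \ref{sum},
$$\frac{\alpha(X)}{m+r}\leq\lct_y(g)\leq\frac{d^2}{k}=\frac{d^2}{\lambda m}.$$
Letting $m\to\infty$ gives $\lambda\,\alpha(X)\leq d^2$. The theorem follows on letting $\lambda^d$ tend to $r(-K_X)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{index}, the Cartier index of $K_X$ at each point is less than $d^{2d}/\delta^{d+1}$. So $NK_X$ is Cartier for $N=\lceil d^{2d}/\delta^{d+1}\rceil!$. The same theorem gives $(-K_X)^d\leq d^{2d}/\delta^d$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
If $d=1$, then $X=\bP^1$, so assume $d\geq 2$. We first show that every $\bQ$-Fano variety of dimension $d$ satisfies
\begin{equation}\label{upper}
\alpha(X)^{d-1}\cdot(-K_X)^d\leq 2d^{d+1}.
\end{equation}
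The argument adapts the section count of \cite[Lemma 3.1]{Jia20} to rational curves of low degree.

The singular locus of $X$ has codimension at least two. Cutting by hyperplanes, we see that each smooth point lies on a complete curve in $X_{\sm}$. By Theorem \ref{MM} with $M=-K_X$, it then lies on a rational curve of anti-canonical degree at most $2d$. The nonconstant morphisms $\bP^1\to X$ of such degree form a scheme of finite type. Hence there are a smooth variety $T$ and a dominant morphism $\phi\colon\bP^1\times T\to X$ such that $-\phi^*K_X$ has degree in $(0,2d]$ on each $\bP^1\times\{\tau\}$.

At a general point $(z,\tau)$, the image $x=\phi(z,\tau)$ is a smooth point of $X$, and the differential of $\phi$ is surjective and nonzero in the direction of $\bP^1$. After replacing $T$ by a smooth locally closed subvariety of dimension $d-1$ through $\tau$ with general tangent space, we may assume that $\phi$ is \'etale at $(z,\tau)$. Put $C_k=\bP^1\times\Spec(\OO_{T,\tau}/\mathfrak m_\tau^k)$. Its structure sheaf has a filtration with $\binom{k+d-2}{d-1}$ quotients, each isomorphic to $\OO_{\bP^1}$. So if $m>0$ and $mK_X$ is Cartier, then
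$$h^0\bigl(C_k,\phi^*\OO_X(-mK_X)|_{C_k}\bigr)\leq(2dm+1)\binom{k+d-2}{d-1}.$$

Fix a rational number $\lambda>0$ with $2d^2\lambda^{d-1}<(-K_X)^d$, and take $k=\lambda m$ with $m$ sufficiently large and divisible. The right side above is $2d^2\lambda^{d-1}m^d/d!+O(m^{d-1})$, which is less than $h^0(X,-mK_X)$ by \eqref{RR}. So some nonzero section of $-mK_X$ pulls back to zero on $C_k$. As $\phi$ is \'etale at $(z,\tau)$, this section has multiplicity at least $k$ at $x$. Hence $\alpha(X)\leq dm/k=d/\lambda$. Letting $2d^2\lambda^{d-1}$ tend to $(-K_X)^d$ proves \eqref{upper}.

Now suppose that $\alpha(X)^t\cdot(-K_X)^d>\theta$. Since $t>d-1$, comparison with \eqref{upper} gives
$$\alpha(X)>a:=\Bigl(\frac{\theta}{2d^{d+1}}\Bigr)^{1/(t-d+1)}.$$
Since $t\leq d$, it follows that $\alpha(X)^d\cdot(-K_X)^d>a^{d-t}\theta$. By Theorem \ref{index}, all local Cartier indices of $K_X$ are less than $d^{2d}/(a^{d-t}\theta)$, and $(-K_X)^d\leq d^{2d}/a^d$. Proposition \ref{criterion} applies as before.
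\end{proof}

\begin{proof}[Proof of Theorem \ref{kss}]
These varieties satisfy $\alpha(X)\geq 1/(d+1)$ by \cite[Theorem 3.5]{FO18}. Apply Theorem \ref{main} with $\delta'=\min\{\delta,1/(d+2)\}$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $m=m(d,\delta')$ be given by Theorem \ref{main}. Then $m^d(-K_X)^d$ is a positive integer, and it is at most $m^d(d+1)^dd^{2d}$ by Theorem \ref{index}.
\end{proof}

\begin{thebibliography}{KMM87}

\bibitem[AS95]{AS95} U. Angehrn, Y. T. Siu, {\it Effective freeness and point separation for adjoint bundles}, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem[Bir19]{Bir19} C. Birkar, {\it Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) {\bf 190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C. Birkar, {\it Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) {\bf 193} (2021), 347--405.

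\bibitem[Blu18]{Blu18} H. Blum, {\it Existence of valuations with smallest normalized volume}, Compos. Math. {\bf 154} (2018), 820--849.

\bibitem[BJ20]{BJ20} H. Blum, M. Jonsson, {\it Thresholds, valuations, and K-stability}, Adv. Math. {\bf 365} (2020), 107062.

\bibitem[Car22]{Car22} J. Carvajal-Rojas, {\it Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022), Art. 1.

\bibitem[FO18]{FO18} K. Fujita, Y. Odaka, {\it On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. (2) {\bf 70} (2018), 511--521.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. M\textsuperscript{c}Kernan, C. Xu, {\it ACC for log canonical thresholds}, Ann. of Math. (2) {\bf 180} (2014), 523--571.

\bibitem[Jia20]{Jia20} C. Jiang, {\it Boundedness of $\bQ$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 53} (2020), 1235--1248. Numbering follows arXiv:1705.02740.

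\bibitem[KMM87]{KMM87} Y. Kawamata, K. Matsuda, K. Matsuki, {\it Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., 10, North-Holland, 1987, 283--360.

\bibitem[Kol93]{Kol93} J. Koll\'ar, {\it Effective base point freeness}, Math. Ann. {\bf 296} (1993), 595--605.

\bibitem[Kol96]{Kol96} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), 32, Springer, 1996.

\bibitem[Kol97]{Kol97} J. Koll\'ar, {\it Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math., 134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, {\it Positivity in algebraic geometry, I, II}, Ergeb. Math. Grenzgeb. (3), 48--49, Springer, 2004.

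\bibitem[LLX20]{LLX20} C. Li, Y. Liu, C. Xu, {\it A guided tour to normalized volume}, Geometric analysis, Progr. Math., 333, Birkh\"auser, 2020, 167--219.

\bibitem[LT81]{LT81} J. Lipman, B. Teissier, {\it Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. {\bf 28} (1981), 97--116.

\bibitem[Liu18]{Liu18} Y. Liu, {\it The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. {\bf 154} (2018), 1131--1158.

\bibitem[Luo26]{Luo26} H. Luo, {\it Effective boundedness of Fano varieties from global $F$-signature}, arXiv:2612.27458.

\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori, {\it A numerical criterion for uniruledness}, Ann. of Math. (2) {\bf 124} (1986), 65--69.

\bibitem[Sko72]{Sko72} H. Skoda, {\it Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 5} (1972), 545--579.

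\bibitem[XZ21]{XZ21} C. Xu, Z. Zhuang, {\it Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. {\bf 9} (2021), 149--176.

\bibitem[Zhu24]{Zhu24} Z. Zhuang, {\it On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. {\bf 33} (2024), 521--565.

\end{thebibliography}
\end{document}
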